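\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf 1}

\title{Extremes of monotone Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
An extreme value theory is developed for all stationary, stochastically monotone Markov processes on the line with continuous marginal distribution. The main hypothesis is the convergence of two-dimensional tails, which is necessary for a non-degenerate limit. It is shown to force a self-similar Markov tangent process. The first result is an extremal types theorem: the minimum process of i.i.d.~copies converges in the Skorokhod space, the possible limits correspond to explicitly described pairs $(\beta,\zeta)$ of a real number and a L\'evy process, and every such pair occurs. The second result, for $\beta<1$, is the asymptotic excursion probability over all long time horizons, with the Pickands constant in closed form. It needs no mixing rate and no anti-clustering condition, and the restriction on $\beta$ is sharp. For diffusions, the domains of attraction are characterized by the scale function.
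\end{abstract}
\maketitle

\section{Introduction}
This paper concerns stationary Markov processes on the real line that are stochastically monotone: a higher starting point gives a stochastically higher position at every later time. The class contains one-dimensional diffusions, Ornstein--Uhlenbeck processes driven by L\'evy noise, reflected L\'evy processes, branching processes with immigration, and the free Ornstein--Uhlenbeck process. Its members may jump in both directions and need not be reversible.

There are two basic problems on the extremes of a stationary process. One asks for the probability of passing an extreme level during a given time interval. The other asks for the limit of the pointwise minimum of many independent copies. For Gaussian processes they were solved by Pickands \cite{Pic} and by Brown and Resnick \cite{BR} and Kabluchko, Schlather and de Haan \cite{KSH}, and the possible limits were studied by Kabluchko \cite{Kab}. For Markov processes the answers have mostly been found one model at a time. Wang \cite{Wang} solved both problems for the $q$-Ornstein--Uhlenbeck processes, by means of a self-similar Markov tangent process at the boundary, and pointed out how few limit theorems of the second kind were known.

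Three questions remain. Which limits can occur? Which processes are attracted to them? Does a solution of the second problem already contain a solution of the first? We answer them for monotone Markov processes.

\subsection{Review of extremes of Markov processes}
\ \medskip

\noindent(i) \emph{Asymptotic excursion probability.}
For diffusions the answer is classical and is given by the scale function \cite{Ber,Dav}. For L\'evy-driven Ornstein--Uhlenbeck processes, different classes of tails have been treated by different arguments; see for instance \cite{Fas1,Fas2}. General theorems are available for stationary processes \cite{Alb}, for Markov chains \cite{Per}, and for regularly varying processes in continuous time \cite{Sou}. They assume that a tangent (or tail) process exists. They also assume anti-clustering and mixing conditions, which have to be checked in each model; this is the purpose of the double-sum estimate in \cite{Wang}. The resulting Pickands constant is defined as a limit. When the tangent process is a L\'evy process, it has been computed in the spectrally one-sided case \cite{EK}, and expressed through ladder processes under moment conditions \cite{EI,DEH}.
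\medskip

\noindent(ii) \emph{Minimum process of i.i.d.~copies.}
The limits obtained so far from Markov processes are the Brown--Resnick process \cite{BR}, the L\'evy--Brown--Resnick processes \cite{Sto,EK}, Penrose's minima of Bessel processes \cite{Pen1}, and the process of \cite{Wang}. The first two families are min-stable. The last two are only \emph{semi-min-stable}, which means that time has to be rescaled together with space. Penrose \cite{Pen2} showed that limits have this stability property, but it leaves room for a very large class of processes. Further members of the known domains of attraction were found in \cite{DaEH} and recently in \cite{Sch}. We know of no classification of the limits, and of no necessary and sufficient condition for attraction, even for diffusions.

\subsection{Overview of main results}
As usual in multivariate extreme value theory, we standardize the marginals. A process $\xi$ with continuous marginal distribution function $F$ is replaced by $F(\xi)$ to study minima, or by $1-F(\xi)$ to study maxima. Throughout, a \emph{monotone Markov process} is a stationary Markov process $X=\{X_t\}_{t\in\R}$, continuous in probability and with uniform marginals on $[0,1]$, such that
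\[
C_t(x,y):=\Pb(X_0\le x,\ X_t\le y)
\]
is concave in $x$ for all $t,y$. Concavity says that $\Pb(X_t\le y\mid X_0=x)$ is non-increasing in $x$. Such a process has a c\`adl\`ag version (Section~\ref{sec:prelim}), which we always use. For i.i.d.~copies $X_1,X_2,\dots$ of $X$ and constants $a_n>0$, put
\[
\eta_n(t):=n\min_{i=1,\dots,n}X_{i,a_nt},\quad t\in\R .
\]
Our hypothesis is the following.
\medskip

\noindent{\bf (A)} \emph{For all $t,x,y>0$ the limit $\Lambda_t(x,y):=\lim_{n\to\infty}nC_{a_nt}(x/n,y/n)$ exists. Moreover, $\Lambda_t(x,x)\to x$ as $t\downarrow0$ for every $x$, and $\Lambda_t(x,x)<x$ for some $t,x$.}
\medskip

\noindent Since $\Pb(\eta_n(0)>x,\eta_n(t)>y)\to\exp(\Lambda_t(x,y)-x-y)$, condition (A) is necessary for $\eta_n$ to have a limit that is continuous in probability and not constant in time.

Let $\zeta$ be a L\'evy process started from $0$, possibly killed by being sent to $-\infty$. Let $\Pi$ be its L\'evy measure, with the killing rate counted as a mass at $-\infty$. For $\beta\in\R$, call $(\beta,\zeta)$ \emph{admissible} if $\zeta$ is not identically zero and
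\begin{enumerate}
\item[(a)] $\E e^{\zeta_1}\le1$, with equality if $\beta>1$;
\item[(b)] $e^{\beta u}\Pi((u,\infty))$ and $e^{-\beta u}\Pi([-\infty,-u))$ are non-increasing in $u>0$.
\end{enumerate}

The first main result is an extremal types theorem (Theorems~\ref{thm:tangent}, \ref{thm:BR} and~\ref{thm:all}). Under (A), the sequence $a_n$ is regularly varying with some index $-\beta$, the process $X$ has a self-similar Markov tangent process at $0$, and
\[
\eta_n\Rightarrow\eta^{\beta,\zeta}\quad\mbox{in } D(\R)
\]
for a unique admissible pair $(\beta,\zeta)$. Conversely, every admissible pair occurs. The limit is min-stable exactly when $\beta=0$. The L\'evy--Brown--Resnick processes are the types with $\beta=0$, the minima of $d$-dimensional Bessel processes have $\beta=2/d$, and the process of \cite{Wang} has $\beta=1/3$. For each $\beta\ne0$, including negative $\beta$, there is an infinite-dimensional family of types.

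The second main result (Theorem~\ref{thm:pickands}) shows that (A) also settles the first problem. Write $a(\ep):=a_{\lfloor1/\ep\rfloor}$. If $\beta<1$ and $X$ is ergodic, then
\[
\Pb\Big(\inf_{t\in[0,L]}X_t<\ep\Big)\sim1-\exp\Big(-H\,\frac{\ep L}{a(\ep)}\Big)\quad\mbox{as }\ep\downarrow0
\]
for every $L=L_\ep$ with $L/a(\ep)\to\infty$. This covers both Pickands' asymptotics on a fixed interval and the limit law of the running minimum. The Pickands constant is
\begin{equation}\label{eq:H}
H=\exp\int_0^\infty\Big(e^{-t}-\E\big[e^{\zeta_t}\wedge e^{\beta\zeta_t}\big]\Big)\frac{dt}t,
\end{equation}
where the minimum is $0$ when $\zeta_t=-\infty$. For $\beta\ge1$ the endpoint $0$ is too easy to approach for such a result to hold (Proposition~\ref{prop:super}). In the critical case $\beta=1$ we obtain only the logarithmic order of the excursion probability.

We give two applications. A stationary diffusion satisfies (A) if and only if its scale function, composed with its quantile function, is of extended regular variation (Theorem~\ref{thm:diff}). One formula gives the excursion probability of every L\'evy-driven Ornstein--Uhlenbeck process with positive jumps and marginal in the Gumbel domain, whether its tail is heavy or light (Theorem~\ref{thm:OU}).

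The proofs rest on the duality of Siegmund \cite{Sie}. With uniform marginals, the dual of $X$ is a bounded martingale. Condition (A) says that this martingale has a scaling limit at $0$, and Lamperti's representation \cite{Lam} of the limit produces $\zeta$. Martingale inequalities then take the place of the double-sum method. The use of dual recursions for first passage problems goes back to \cite{Sie,AS}. Monotone copulas and tail dependence under the Markov product were studied in \cite{SS1,SS2}, and the stability of monotone martingale kernels under weak limits is familiar from \cite{Low}.

Section~\ref{sec:prelim} introduces the dual martingale. Section~\ref{sec:tangent} identifies the tangent process. The excursion probability is treated in Section~\ref{sec:EVT}, the minimum process in Section~\ref{sec:BR}, and the applications in Section~\ref{sec:doa}.

\section{Preliminaries on the dual martingale}\label{sec:prelim}
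Consider a Markov transition function $\widehat P_t$ on $[0,1]$, and let $Y^y$ be the associated process started from $y$. We call it a \emph{monotone martingale} if $\E Y^y_t=y$, if $Y^y_t$ is stochastically non-decreasing in $y$, and if $Y^y_t\to y$ in probability as $t\downarrow0$. For $y<y'$ the variables $Y^y_t\le Y^{y'}_t$ can be coupled with mean difference $y'-y$. Hence
\begin{equation}\label{eq:lip}
|\E f(Y^y_t)-\E f(Y^{y'}_t)|\le \mathrm{Lip}(f)\,|y-y'|.
\end{equation}

\begin{Lem}\label{lem:dual}
The formula
\begin{equation}\label{eq:dual}
C_t(x,y)=\E(x\wedge Y^y_t)
\end{equation}
is a one-to-one correspondence between laws of monotone Markov processes and monotone martingales. A transition function of $X$ is given by
\begin{equation}\label{eq:sieg}
P_t(x,[0,y]):=\Pb(Y^y_t\ge x).
\end{equation}
\end{Lem}
\begin{proof}
The function $C_t(\cdot,y)$ is concave, non-decreasing and $1$-Lipschitz, with values $0$ at $0$ and $y$ at $1$. So it equals $\int_0^x\widehat P_t(y,[u,1])du$ for a unique probability measure $\widehat P_t(y,\cdot)$ on $[0,1]$, whose mean is $y$. For $y<y'$ the function $C_t(\cdot,y')-C_t(\cdot,y)$ is non-decreasing, which gives the stochastic order. By \eqref{eq:lip}, the upper semicontinuous and non-decreasing function $y\mapsto\widehat P_t(y,[x,1])$ is a distribution function. Thus \eqref{eq:sieg} is a version of the conditional law of $X_t$ given $X_0=x$. By the Markov property and Fubini's theorem,
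\[
C_{s+t}(x,y)=\E\big[\ind_{\{X_0\le x\}}\widehat P_t(y,[X_s,1])\big]=\int\widehat P_t(y,dz)\,C_s(x,z).
\]
This is the Chapman--Kolmogorov equation for $\widehat P$.

Conversely, given a monotone martingale, \eqref{eq:sieg} defines Markov kernels. They form a semigroup by the same use of Fubini's theorem, and they preserve Lebesgue measure because $\E Y_t^y=y$.

Finally, put $d_t(y):=y-C_t(y,y)$. Then
\begin{equation}\label{eq:d}
d_t(y)=\Pb(X_0\le y<X_t)=\Pb(X_t\le y<X_0)=\E(Y^y_t-y)^+=\E(y-Y^y_t)^+ .
\end{equation}
So the two requirements of continuity in probability are equivalent.
\end{proof}

Let $\F_s$ be the natural filtration of $X$. Apply Markov's inequality to \eqref{eq:sieg} and \eqref{eq:d}, with $y=X_s\wedge M-\theta$ and $y=X_s+\theta$. This gives, for $\theta,M>0$,
\begin{equation}\label{eq:unif}
\Pb\big(|X_{s+t}\wedge M-X_s\wedge M|>\theta\mid\F_s\big)\le\frac2\theta\sup_{y\le M}d_t(y).
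\end{equation}
The functions $d_t$ are $1$-Lipschitz, so they tend to $0$ uniformly as $t\downarrow0$. A Markov process that is stochastically continuous uniformly in its starting point has a c\`adl\`ag version \cite{Kin}, so $X$ has one. We shall apply the Markov property of $X$ only at stopping times with finitely many values.

The dual also describes the finite-dimensional distributions. Given $t_1<\dots<t_m$ and levels $x_1,\dots,x_m$, run the backward recursion
\begin{equation}\label{eq:rec}
R_m:=x_m,\qquad S_k\sim\widehat P_{t_{k+1}-t_k}(R_{k+1},\cdot),\qquad R_k:=x_k\vee S_k,
\end{equation}
for $k=m-1,\dots,1$.

\begin{Lem}\label{lem:rec}
We have $\Pb(X_{t_k}\le x_k\mbox{ for some }k\mid X_{t_1}=x)=\Pb(R_1\ge x)$, and
\begin{equation}\label{eq:push}
\Pb(X_{t_k}\le x_k\mbox{ for some }k)=x_m+\sum_{k=1}^{m-1}\E(x_k-S_k)^+ .
\end{equation}
\end{Lem}
\begin{proof}
Let $A_k:=\bigcup_{j\ge k}\{X_{t_j}\le x_j\}$. Suppose that $\Pb(A_{k+1}\mid X_{t_{k+1}}=x)=\Pb(R_{k+1}\ge x)$. By \eqref{eq:sieg} and Fubini's theorem, $\Pb(A_{k+1}\mid X_{t_k}=x)=\Pb(S_k\ge x)$. Therefore $\Pb(A_k\mid X_{t_k}=x)=\Pb(R_k\ge x)$, and the first claim follows by induction. Integrating over $x$ gives $\Pb(A_1)=\E R_1$. Finally, $R_k=S_k+(x_k-S_k)^+$ and $\E S_k=\E R_{k+1}$.
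\end{proof}

\section{Weak convergence to the tangent process}\label{sec:tangent}
With $a(\ep)=a_{\lfloor1/\ep\rfloor}$, introduce
\[
X^\ep_t:=\frac{X_{a(\ep)t}}\ep,\qquad Y^{\ep,y}_t:=\frac{Y^{\ep y}_{a(\ep)t}}\ep,\qquad
\Lambda^\ep_t(x,y):=\frac{C_{a(\ep)t}(\ep x,\ep y)}\ep=\E(x\wedge Y^{\ep,y}_t),
\]
and $d^\ep_t(y):=y-\Lambda^\ep_t(y,y)$. The formulas of Section~\ref{sec:prelim} hold for these objects, with unconditional probabilities of events concerning $X^\ep$ divided by $\ep$. The functions $\Lambda^\ep_t$ are $1$-Lipschitz in each variable, so (A) implies $\Lambda^\ep\to\Lambda$ as $\ep\downarrow0$.

For a pair $(\beta,\zeta)$ and $y>0$, the \emph{Lamperti process} is
\begin{equation}\label{eq:lamperti}
V^y_t:=y\exp\zeta_{\tau(y^{-\beta}t)},\qquad
\tau(t):=\inf\Big\{s:\int_0^se^{\beta\zeta_r}\ind_{\{\zeta_r>-\infty\}}dr>t\Big\},
\end{equation}
where $\zeta_\infty:=-\infty$ and $V^0:=0$. It is a strong Markov process with the scaling property
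\begin{equation}\label{eq:SS}
\{V^{cy}_{c^\beta t}\}_{t\ge0}\stackrel{d}{=}\{cV^y_t\}_{t\ge0},\quad c>0.
\end{equation}
Lamperti's theorem (\cite{Lam}; see \cite[Theorem 13.1]{Kyp}) is the converse for $\beta>0$: a strong Markov process on $[0,\infty)$, absorbed at $0$, with right-continuous and quasi-left-continuous paths and satisfying \eqref{eq:SS}, has the form \eqref{eq:lamperti}.

If the pair is admissible, then $e^\zeta$, and hence $V$, is a supermartingale. Also $\E e^{\zeta_1/2}<1$, so $\zeta_t\to-\infty$. In particular $V^y_t$ cannot equal $y$ almost surely for any $t>0$. Consequently, for all $t,y>0$,
\begin{equation}\label{eq:strict}
V^y_s\to0\mbox{ a.s.\ as }s\to\infty,\qquad\Pb(V^y_t<y)>0,\qquad\E\sqrt{V^y_t}<\sqrt y .
\end{equation}

\begin{Thm}\label{thm:tangent}
Assume {\rm(A)}. Then $a(\cdot)$ is regularly varying at $0$ with some index $\beta\in\R$. There is a L\'evy process $\zeta$, unique in law, such that $(\beta,\zeta)$ is admissible and
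\[
\Lambda_t(x,y)=\E(x\wedge V^y_t).
\]
The formula $\Pb(Z^w_t\le y):=\Pb(V^y_t\ge w)$ defines a Markov transition function on $(0,\infty]$, with $\infty$ absorbing and with the scaling \eqref{eq:SS}. Under $\Pb(\cdot\mid X_0\le\ep)$,
\[
\{X^\ep_t\}_{t\ge0}\Rightarrow\{Z^U_t\}_{t\ge0}\quad\mbox{in }D([0,\infty),[0,\infty])
\]
as $\ep\downarrow0$, where $U$ is uniform on $(0,1)$.
\end{Thm}

We call $Z$ the \emph{tangent process}. The proof uses three lemmas, in all of which (A) is assumed.

\begin{Lem}\label{lem:RV}
For every $M$,
\begin{equation}\label{eq:equi}
\lim_{h\downarrow0}\limsup_{\ep\downarrow0}\sup_{t\le h,\,y\le M}d^\ep_t(y)=0,
\end{equation}
and $\Lambda^\ep\to\Lambda$ locally uniformly in $(t,x,y)\in[0,\infty)^3$. The function $a$ is regularly varying with some index $\beta$, and $\Lambda_{c^\beta t}(cx,cy)=c\Lambda_t(x,y)$.
\end{Lem}
\begin{proof}
By \eqref{eq:d}, $2d_{|t-s|}(y)$ is the probability of the symmetric difference of $\{X_s\le y\}$ and $\{X_t\le y\}$. Hence $d^\ep_t\le d^\ep_s+d^\ep_{s+t}$. Averaging over $s\in[0,h]$ gives
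\[
\sup_{t\le h}d^\ep_t(y)\le\frac2h\int_0^{2h}d^\ep_s(y)ds\longrightarrow\frac2h\int_0^{2h}(y-\Lambda_s(y,y))ds .
\]
The limit tends to $0$ with $h$. The Lipschitz property in $y$ gives \eqref{eq:equi}. Locally uniform convergence follows, since $|\Lambda^\ep_t(x,y)-\Lambda^\ep_s(x,y)|\le d^\ep_{|t-s|}(y)$.

Fix $c>0$ and put $r_\ep:=a(c\ep)/a(\ep)$, so that $c\Lambda^{c\ep}_t(x,y)=\Lambda^\ep_{r_\ep t}(cx,cy)$. If $r_\ep\to0$ along a subsequence, then $\Lambda_t(x,x)=x$ for all $t,x$, which (A) excludes. Replacing $c$ by $1/c$ excludes $r_\ep\to\infty$. Every limit point $r$ satisfies $c\Lambda_t(x,y)=\Lambda_{rt}(cx,cy)$. Two limit points $r<r'$ would give $\Lambda_t=\Lambda_{(r/r')^kt}$ for all $k$, and hence $\Lambda_t=\Lambda_0$, which is again excluded. So $r_\ep$ converges in $(0,\infty)$ for every $c$. As $a$ is measurable, the limit is $c^\beta$ for some $\beta$ \cite[Theorem 1.4.1]{BGT}.
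\end{proof}

\begin{Lem}\label{lem:cross}
For $0<x<x'$ there is a constant $C$ such that, for all small $\ep$ and all $h>0$,
\[
\Pb(X^\ep_0>x',\,X^\ep_h\le x)+\Pb(X^\ep_0\le x,\,X^\ep_h>x')\le C\ep h .
\]
\end{Lem}
\begin{proof}
By \eqref{eq:dual}, the left-hand side equals $\ep\Delta$, where $\Delta:=\E(Y^{\ep,x}_h-x')^++\E(x-Y_h^{\ep,x'})^+$. Let $g(z):=(z-x')^++(x-z)^+$. The quantity $\E g(Y^{\ep,z}_h)-g(z)$ is non-negative by convexity. By monotonicity it is at least $\Delta$ for $z\in[x,x']$. Start from $y=(x+x')/2$ and sum the increments along the times $kh$. As $\E g(Y_t^{\ep,y})\le x+y$ for all $t$, we get
\[
\Delta\sum_{k\ge0}\Pb(x\le Y^{\ep,y}_{kh}\le x')\le x+y .
\]
By \eqref{eq:d} and \eqref{eq:equi}, there is $h_0>0$ such that, for small $\ep$, the terms with $kh\le h_0$ are at least $1/2$. So the sum is at least $h_0/(2h)$.
\end{proof}

\begin{Lem}\label{lem:V}
There is a L\'evy process $\zeta$ such that $(\beta,\zeta)$ is admissible and
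\begin{equation}\label{eq:kernel}
Y^{\ep,y_\ep}_t\Rightarrow V^y_t\quad\mbox{whenever }y_\ep\to y\in[0,\infty).
\end{equation}
\end{Lem}
\begin{proof}
The variables $Y^{\ep,y}_t$ have mean $y$, and $\E(x\wedge Y^{\ep,y}_t)$ converges for every $x$. So they converge in law to some $V^y_t$ with $\E(x\wedge V^y_t)=\Lambda_t(x,y)$ and $\E V^y_t\le y$. The bound \eqref{eq:lip} gives \eqref{eq:kernel}. Hence the limit kernels are weakly continuous and monotone in $y$, and they satisfy the Chapman--Kolmogorov equation. Lemma~\ref{lem:RV} gives \eqref{eq:SS}. Since $\E(y-V^y_t)^+\to0$ as $t\downarrow0$ and $\E V^y_t\le y$, we have $V^y_t\to y$ in probability.

Define the kernel at $y=\infty$ as the monotone limit. We obtain a Feller semigroup on the compact space $[0,\infty]$. Started from a finite point, $V$ is a non-negative supermartingale, so it stays finite and is absorbed at $0$.

We now obtain \eqref{eq:lamperti}. For $\beta>0$ this is Lamperti's theorem. For $\beta=0$, \eqref{eq:SS} says that $\log V$ is a possibly killed L\'evy process. For $\beta<0$ and $y<1$,
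\[
\Pb(V^1_t=0)\le\Pb(V^y_t=0)=\Pb(V^1_{ty^{|\beta|}}=0),
\]
which tends to $0$ with $y$. So $V$ never reaches $0$, and Lamperti's theorem applies to $1/V$. The last part of (A) shows that $\zeta$ is not identically zero.

\emph{Condition} (a). By optional sampling, $e^\zeta$ is a supermartingale. Let $\beta>1$, and put
\[
D_t(y):=y-\E V^y_t=\lim_{x\to\infty}\lim_{\ep\downarrow0}\ep^{-1}\Pb(X^\ep_0>x,\,X^\ep_t\le y).
\]
This function is non-decreasing in $y$, and $D_t(1)\le Ct$ by Lemma~\ref{lem:cross}. For $y>1$, scaling gives
\[
D_t(1)\le D_t(y)=yD_{ty^{-\beta}}(1)\le Cty^{1-\beta}.
\]
Letting $y\to\infty$ shows that $\E V^1_t=1$. If $\kappa:=-\log\E e^{\zeta_1}$ were positive, optional sampling of the martingale $e^{\zeta_s+\kappa s}$ at $\tau(1)>0$ would give $\E V^1_1<1$. So $\kappa=0$.

\emph{Condition} (b). Let $f$ be smooth and non-decreasing, equal to $0$ on $[0,c]$ and to $1$ on $[c',\infty]$, where $0<c<c'$. For $y>0$ outside $[c,c']$ we claim that
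\begin{equation}\label{eq:gen}
\lim_{t\downarrow0}\frac{\E f(V^y_t)-f(y)}t=y^{-\beta}\int(f(ye^u)-f(y))\,\Pi(du).
\end{equation}
Let $\sigma$ be the exit time of a small neighborhood of $y$. Dynkin's formula gives $\Pb(\sigma\le t)=O(t)$, and it gives \eqref{eq:gen} with $V^y_{t\wedge\sigma}$ in place of $V^y_t$. The strong Markov property and the strong continuity of the semigroup give $\E f(V^y_t)-\E f(V^y_{t\wedge\sigma})=o(t)$. This proves the claim. By monotonicity of $V$, the right-hand side of \eqref{eq:gen} is non-decreasing in $y$ on $(0,c)$ and on $(c',\infty)$. Letting $f\uparrow\ind_{(1,\infty]}$ in the first case, and $f\downarrow\ind_{[1,\infty]}$ in the second, gives (b).
\end{proof}

By induction, \eqref{eq:kernel} implies joint convergence in law of any finite sequence obtained by alternating the kernels of $Y^\ep$ with continuous maps. This applies in particular to the recursion \eqref{eq:rec}.

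\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Existence of $(\beta,\zeta)$ has been shown. The function $\Lambda$ determines $V$. Then $V$ determines $\beta$ through \eqref{eq:SS}, and $\zeta$ by inverting the time change. The proofs of Lemma~\ref{lem:dual} and of the first part of Lemma~\ref{lem:rec} apply to the pair $(Z,V)$. They show that $Z$ is Markov and that its finite-dimensional distributions are given by \eqref{eq:rec} with the kernels of $V$.

Take $0=t_1<\dots<t_m$ and $x\le1$, and let $S^\ep_1$ and $S_1$ come from \eqref{eq:rec} for $Y^\ep$ and for $V$. Then
\[
\Pb(X^\ep_0\le x,\ X^\ep_{t_k}\le x_k\mbox{ for some }k\ge2\mid X_0\le\ep)=\E(x\wedge S^\ep_1).
\]
This converges to
\[
\E(x\wedge S_1)=\int_0^x\Pb(Z^w_{t_k}\le x_k\mbox{ for some }k\ge2)\,dw ,
\]
so the finite-dimensional distributions converge. Let $\varrho$ be a metric for the compact space $[0,\infty]$. By \eqref{eq:unif} and \eqref{eq:equi}, $\E[\varrho(X^\ep_{s+t},X^\ep_s)\mid\F_{a(\ep)s}]$ is bounded, for all $s$ and all $t\le h$, by a constant whose upper limit as $\ep\downarrow0$ tends to $0$ with $h$. This implies tightness \cite[Theorem 3.8.6]{EtK}.
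\end{proof}

\section{Asymptotic excursion probability}\label{sec:EVT}
Throughout this section we assume (A), and $(\beta,\zeta)$ is the pair of Theorem~\ref{thm:tangent}. Write $\underline V_t:=\inf_{s\le t}V^1_s$.

\begin{Thm}\label{thm:pickands}
Let $\beta<1$, and let $L=L_\ep$ satisfy $L/a(\ep)\to\infty$. Suppose that $\ep L/a(\ep)\to0$ or that $X$ is ergodic. Then, as $\ep\downarrow0$,
\[
\Pb\Big(\inf_{t\in[0,L]}X_t<\ep\Big)\sim1-\exp\Big(-H\frac{\ep L}{a(\ep)}\Big).
\]
The constant $H\in(0,\infty)$ is given by \eqref{eq:H}, and also by
\[
\frac1H=I:=\E\int_0^\infty\underline V_t^{\,1-\beta}dt .
\]
\end{Thm}

For fixed $L$ and $a(\ep)\to0$, the probability is thus asymptotic to $HL\ep/a(\ep)$, with no ergodic assumption. If $X$ is ergodic and $\ep_T\to0$ satisfies $T\ep_T/a(\ep_T)\to1$, then
\[
\Pb\Big(\inf_{t\in[0,T]}X_t\ge x\ep_T\Big)\to\exp(-Hx^{1-\beta})\quad\mbox{as }T\to\infty .
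\]

We first treat $X$ on a grid and then refine the grid. The next lemma replaces the anti-clustering and mixing estimates. It holds for every $\beta$.

\begin{Lem}\label{lem:occ}
There are $y_0\in(0,1/2)$ and $C$ such that, for all $z\le y_0$, $h>0$ and $y\in[0,1]$,
\[
h\sum_{k\ge0}\Pb(z<Y^y_{kh}\le2z)\le C\,(a(z)+h)\min(1,y/z).
\]
\end{Lem}
\begin{proof}
The means of $Y_1^{z,w}$ are bounded for $w\in[1,2]$. So \eqref{eq:kernel} gives $\E\sqrt{Y^{z,w}_1}\to\E\sqrt{V^w_1}$ as $z\downarrow0$, uniformly in such $w$. The process $\sqrt Y$ is a supermartingale. By \eqref{eq:strict}, there are therefore $c,y_0>0$ such that
\[
\E\sqrt{Y^y_t}\le\sqrt y-c\sqrt z\quad\mbox{whenever }z\le y_0,\ z<y\le2z,\ t\ge a(z).
\]
Let $m:=\lceil a(z)/h\rceil$, and consider a chain with time step $mh$. Started in $(z,2z]$, it makes at most $\sqrt2/c$ visits to this interval on average. By the maximal inequality, each of the chains $\{Y^y_{(j+km)h}\}_{k\ge0}$, $0\le j<m$, enters the interval with probability at most $\min(1,y/z)$. Sum over $j$ and use $mh\le a(z)+h$.
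\end{proof}

Fix $\delta\in(0,1]$. Let $\Pb^\ep_y$ be the law of the chain $W_k:=Y^{\ep,y}_{k\delta}$, and $\Pb^0_y$ the law of the chain $W_k:=V^y_{k\delta}$. Put
\[
N:=\min\{k\ge1:W_k\le1\},\qquad\rho:=\min\{k\ge0:\ep W_k>y_0\},
\]
and
\[
\nu:=\min\{k\ge0:X^\ep_{k\delta}\le1\}.
\]
On $\{N=\infty\}$ we set $W_N:=1$, and $s^N:=0$ for $s\in(0,1)$. The maximal inequality gives
\begin{equation}\label{eq:rho}
\Pb^\ep_y(\rho<\infty)\le\ep y/y_0 .
\end{equation}

\begin{Lem}\label{lem:gf}
For $s\in(0,1)$,
\begin{equation}\label{eq:gf}
\frac{\E s^\nu}\ep=1+\frac{\E^\ep_1[s^N(1-W_N)]}{1-\E^\ep_1s^N}.
\end{equation}
As $\ep\downarrow0$, this converges to the same expression with $\E^0_1$ in place of $\E^\ep_1$.
\end{Lem}
\begin{proof}
With equally spaced times and all levels equal to $1$, the recursion \eqref{eq:rec} is the chain $W$, reset to $1$ whenever it falls to $1$ or below. Let $S_k$ now denote its position after $k$ steps, before resetting. By \eqref{eq:push}, $\Pb(\nu=0)=\ep$ and $\Pb(\nu=k)=\ep\,\E(1-S_k)^+$ for $k\ge1$. Splitting the chain into i.i.d.~cycles between resets gives \eqref{eq:gf}. Each term $\E(1-S_k)^+\le1$ converges to its counterpart for $V$, which proves the second claim.
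\end{proof}

Until the end of the proof of Theorem~\ref{thm:pickands}, let $\beta<1$, and fix $\beta\vee0<p_0<p<1$. After decreasing $y_0$, Potter's bound \cite[Theorem 1.5.6]{BGT} gives $a(2^j\ep)\le2\cdot2^{jp_0}a(\ep)$ whenever $2^j\ep\le y_0$. Apply Lemma~\ref{lem:occ} with $z=2^j\ep$ and $h=\delta a(\ep)$, use $\min(1,u)\le u^p$, and sum over $j\ge0$. We obtain
\[
\delta\sum_{k\ge0}\Pb^\ep_y(1<W_k\le y_0/\ep)\le Cy^p .
\]
By Fatou's lemma, also $\delta\sum_k\Pb^0_y(W_k>1)\le Cy^p$. Hence, for $y\ge1$,
\begin{equation}\label{eq:lyap}
\delta\,\E^\ep_y(N\wedge\rho)\le Cy^p,\qquad\delta\,\E^0_yN\le Cy^p,
\end{equation}
where $C$ does not depend on $\delta$ or $\ep$. Define
\[
\theta_\delta:=\frac{\E^0_1(1-W_N)}{\E^0_1N}.
\]
It is positive by \eqref{eq:strict} and \eqref{eq:lyap}.

\begin{Lem}\label{lem:grid}
Let $n=n_\ep\to\infty$. If $\ep n\to0$ or $X$ is ergodic, then $\Pb(\nu\le n)\sim1-e^{-\theta_\delta\ep n}$.
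\end{Lem}
\begin{proof}
Let $0<\lambda=\lambda_\ep\to0$. Suppose either that $\lambda/\ep\to\infty$, or that $X$ is ergodic and $\lambda=O(\ep)$. We claim that
\begin{equation}\label{eq:laplace}
\E e^{-\lambda\nu}\sim\frac{\theta_\delta\ep}{\theta_\delta\ep+\lambda}.
\end{equation}
The lemma follows from this and the continuity theorem for Laplace transforms of measures. Indeed, if $\ep n\to0$, taking $\lambda=u/n$ shows that $(\ep n)^{-1}\Pb(\nu/n\in\cdot)$ converges to $\theta_\delta$ times Lebesgue measure. If $X$ is ergodic, taking $\lambda=u\ep$ shows that $\ep\nu$ converges to an exponential variable with rate $\theta_\delta$. Every subsequence of $\ep n$ has a further subsequence to which one of these statements applies.

\emph{Step 1.} By the Markov property, \eqref{eq:lyap}, H\"older's inequality and $\E^\ep_1W_K=1$,
\[
\E^\ep_1(N\wedge\rho-K)^+\le\frac C\delta\,\E^\ep_1[W_K^p;\,N\wedge\rho>K]\le\frac C\delta\Big(\frac C{\delta K}\Big)^{1-p}.
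\]
So $N\wedge\rho$ is uniformly integrable, and $N$ is tight by \eqref{eq:rho}. Pass to a subsequence along which $(N,W_N)$ converges in law under $\Pb_1^\ep$, say to $(N^*,W^*)$. Put $\mu:=\E N^*$ and $c:=\E(1-W^*)$. Then $\E^\ep_1(N\wedge\rho)\to\mu<\infty$. For fixed $s$, Lemma~\ref{lem:gf} gives
\[
\frac{\E[s^{N^*}(1-W^*)]}{1-\E s^{N^*}}=\frac{\E^0_1[s^N(1-W_N)]}{1-\E^0_1s^N}.
\]
Multiplying by $1-s$ and letting $s\uparrow1$, we find $c/\mu=\theta_\delta$.

Now take $s=e^{-\lambda}$. The numerator in \eqref{eq:gf} tends to $c$. So \eqref{eq:laplace} follows once we prove that
\begin{equation}\label{eq:den}
1-\E^\ep_1s^N\sim c\ep+\mu\lambda .
\end{equation}

\emph{Step 2: $\lambda/\ep\to\infty$.} By uniform integrability, $\E^\ep_1(1-s^{N\wedge\rho})\sim\mu\lambda$. By \eqref{eq:rho}, replacing $N\wedge\rho$ by $N$ changes this by at most $\ep/y_0=o(\lambda)$. This is \eqref{eq:den}.

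\emph{Step 3: $X$ is ergodic and $\lambda=O(\ep)$.} The bounded martingale $Y^y$ has a limit $Y^y_\infty$. By \eqref{eq:dual} and ergodicity, $\E(x\wedge Y^y_\infty)=xy$ for all $x\in[0,1]$. So $Y^y_\infty\in\{0,1\}$. The functions $y\mapsto\E[Y^y_t(1-Y^y_t)]$ are continuous and decrease to $0$ as $t\to\infty$. By Dini's theorem, the convergence is uniform.

On $\{N=\infty\}$ we have $W_k\to1/\ep$. Optional stopping therefore gives $\E^\ep_1(1-W_N)=(1/\ep-1)\Pb^\ep_1(N=\infty)$, so that $\Pb^\ep_1(N=\infty)\sim c\ep$. It remains to prove
\[
\E^\ep_1[1-s^N;N<\infty]=\mu\lambda+o(\lambda+\ep).
\]
The lower bound is Fatou's lemma. For the upper bound, use
\[
1-s^N\le\lambda(N\wedge\rho)+\ind_{\{\rho<N\}}(1-s^{N-\rho}).
\]
Choose $p'\in(p,1)$ and $K:=\lceil\ep^{-p'}\rceil$. By \eqref{eq:rho} and the Markov property at $\rho$,
\[
\E^\ep_1[1-s^N;N<\infty]\le\lambda\,\E^\ep_1(N\wedge\rho)+\frac\ep{y_0}\Big(2K\lambda+\sup_y\Pb^\ep_y(2K<N<\infty)\Big).
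\]
We have $K\lambda\to0$. To bound the supremum, fix a small $\gamma>0$ and distinguish three cases at time $K$, on the event $\{N>K\}$.
\begin{itemize}
\item If $\ep W_K>1-\gamma$, the maximal inequality for $1-\ep W$ bounds the conditional probability of $N<\infty$ by $\gamma/(1-\ep)$.
\item The event $\gamma\le\ep W_K\le1-\gamma$ has probability tending to $0$ uniformly in $y$. Indeed, the elapsed time $K\delta a(\ep)$ tends to infinity, because $p'>\beta$.
\item If $\ep W_K<\gamma$, then \eqref{eq:rho} and \eqref{eq:lyap} bound the conditional probability of $N>2K$ by $\gamma/y_0+C\ep^{-p}/(\delta K)=\gamma/y_0+o(1)$.
\end{itemize}
As $\gamma$ is arbitrary, the supremum tends to $0$. This proves \eqref{eq:den}.
\end{proof}

\begin{Lem}\label{lem:H}
We have $0<I<\infty$ and $\delta/\theta_\delta\to I$ as $\delta\downarrow0$. The constant $1/I$ is given by \eqref{eq:H}.
\end{Lem}
\begin{proof}
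Observe $V=V^1$ at the following random times. Put $T_0:=0$. Given $T_j$ and $m_j:=V_{T_j}>0$, observe $V$ at the times $T_j+k\delta m_j^\beta$, $k\ge1$, and let $T_{j+1}$ be the first of them at which $V\le m_j$. If $m_j=0$, stop and put $m_i:=0$ for $i>j$. Let $M^\delta_t$ be the smallest value observed up to time $t$, and let $M^\delta_t:=0$ for $t\ge\sup_jT_j$.

By the strong Markov property and \eqref{eq:SS}, $\E m_j=(\E^0_1W_N)^j$, so $m_j\to0$. Hence $M^\delta_t\ge\underline V_t$ for all $t$. For the same reasons, the interval $[T_j,T_{j+1})$ contributes $\delta\,\E^0_1N\cdot\E m_j$ to the expectation below. Therefore
\[
J_\delta:=\E\int_0^\infty(M^\delta_t)^{1-\beta}dt=\frac{\delta\,\E^0_1N}{1-\E^0_1W_N}=\frac\delta{\theta_\delta}.
\]
In particular $0<I\le J_\delta<\infty$.

As long as $M^\delta\ge c>0$, consecutive observations are at most $\delta\max(1,c^\beta)$ apart. By right-continuity, $M^\delta_t\to\underline V_t$ as $\delta\downarrow0$ at every continuity point $t$ of $\underline V$.

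It remains to control large times. Fix $T$. On $\{M_T^\delta>0\}$, let $T'$ be the first observation time after $T$. The integral over $[T,T']$ is at most $\delta M^\delta_T\le\delta$. Put $z:=V_{T'}$ and $m:=M^\delta_{T'}\le z\wedge1$. If $m>0$, then by scaling and \eqref{eq:lyap} the conditional expectation of the integral over $[T',\infty)$ is
\[
m\big(\delta\,\E^0_{z/m}N+J_\delta\,\E^0_{z/m}W_N\big)\le m\big(C(z/m)^p+J_\delta\big)\le(C+J_\delta)z^p .
\]
If $m=0$, this integral vanishes. Since $V^p$ is a supermartingale, the expectation of $z^p$ is at most $r_T:=\E V_T^p$. Thus
\[
(1-r_T)J_\delta\le\E\int_0^T(M^\delta_t)^{1-\beta}dt+\delta+Cr_T .
\]
By \eqref{eq:strict} and $\E V_T\le1$, we have $r_T\to0$. Letting $\delta\downarrow0$ and then $T\to\infty$ gives $J_\delta\to I$.

To compute $I$, let $\zeta$ be the unkilled process $\zeta^0$ killed at rate $r\ge0$. Let $\overline\zeta{}^0$ and $\underline\zeta^0$ be the running supremum and infimum of $\zeta^0$. Undoing the time change in \eqref{eq:lamperti}, we see that $I$ is the increasing limit, as $q\downarrow0$, of
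\[
I_q:=\int_0^\infty e^{-(q+r)s}\,\E\exp\big(\beta(\zeta^0_s-\underline\zeta^0_s)+\underline\zeta^0_s\big)ds .
\]
Let $\mathbf e$ be an independent exponential time with rate $q+r$. We use the Wiener--Hopf factorization \cite[Theorems 45.2 and 45.7]{Sat} in the following form. The variable $\zeta^0_{\mathbf e}-\underline\zeta^0_{\mathbf e}$ is independent of $\underline\zeta^0_{\mathbf e}$ and has the law of $\overline\zeta{}^0_{\mathbf e}$. The variables $\overline\zeta{}^0_{\mathbf e}$ and $\underline\zeta^0_{\mathbf e}$ are infinitely divisible without drift, and their L\'evy measures are the restrictions of $\int_0^\infty t^{-1}e^{-(q+r)t}\Pb(\zeta^0_t\in\cdot)dt$ to $(0,\infty)$ and $(-\infty,0)$.

Since $\beta<1$, the minimum $e^u\wedge e^{\beta u}$ equals $e^{\beta u}$ for $u>0$ and $e^u$ for $u\le0$. Hence
\begin{align*}
\log I_q&=-\log(q+r)+\int_0^\infty e^{-(q+r)t}\big(\E[e^{\zeta^0_t}\wedge e^{\beta\zeta^0_t}]-1\big)\frac{dt}t\\
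&=\int_0^\infty\big(e^{-qt}\,\E[e^{\zeta_t}\wedge e^{\beta\zeta_t}]-e^{-t}\big)\frac{dt}t,
\end{align*}
by Frullani's integral. Monotone convergence gives \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pickands}]
Let $G_\ep$ be the ratio of the two sides of the asserted equivalence. For $b,x>0$, the ratio $(1-e^{-bx})/(1-e^{-x})$ lies between $b\wedge1$ and $b\vee1$. Lemma~\ref{lem:grid} with $n=L/(\delta a(\ep))$ therefore gives
\[
\liminf_{\ep\downarrow0}G_\ep\ge1\wedge\frac{\theta_\delta}{\delta H}.
\]
The right-hand side tends to $1$ as $\delta\downarrow0$, by Lemma~\ref{lem:H}.

For the upper bound we use a first-entrance argument, similar to the inequality of Khoshnevisan \cite{Kho} employed in \cite{Wang}. Fix $c>1$, and put $h:=\delta a(c\ep)$. Suppose that $X_t<\ep$. By \eqref{eq:sieg} and \eqref{eq:d}, the conditional probability given $\F_t$ that $X$ exceeds $c\ep$ at the next multiple of $h$ is at most
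\[
\gamma:=\frac c{c-1}\sup_{u\le\delta}d^{c\ep}_u(1).
\]
Apply this at the first time in a finite subset of $[0,L]$ at which $X<\ep$, and let the subsets increase to a dense set containing $L$. We get
\[
(1-\gamma)\,\Pb\Big(\inf_{t\in[0,L]}X_t<\ep\Big)\le\Pb\big(X_{kh}\le c\ep\mbox{ for some }0\le k\le L/h+1\big).
\]
Use Lemma~\ref{lem:grid} at level $c\ep$, and then let $\delta\downarrow0$. By \eqref{eq:equi}, Lemma~\ref{lem:H} and $a(c\ep)\sim c^\beta a(\ep)$, we obtain $\limsup_{\ep\downarrow0}G_\ep\le c^{1-\beta}$. Let $c\downarrow1$.
\end{proof}

The restriction to $\beta<1$ is natural.

\begin{Prop}\label{prop:super}
Fix $L>0$. If $\beta=1$, then $\Pb(\inf_{[0,L]}X<\ep)=\ep^{o(1)}$. If $\beta>1$, then $\Pb(\inf_{[0,L]}X=0)>0$.
\end{Prop}
\begin{proof}
Use \eqref{eq:gf} with $\delta=1$ and $s=e^{-a(\ep)}$, which tends to $1$. The numerator is at least $s\,\E(1-Y^{\ep,1}_1)^+$, and this has a positive limit by \eqref{eq:strict}. By Lemma~\ref{lem:occ} and \eqref{eq:rho}, the denominator is at most
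\[
a(\ep)\,\E^\ep_1(N\wedge\rho)+\frac\ep{y_0}\le C\ep\,\Sigma_\ep,\qquad\Sigma_\ep:=1+\sum_{j\ge0:\,2^j\ep\le y_0}\frac{a(2^j\ep)}{2^j\ep}.
\]
So $\E s^\nu\ge c/\Sigma_\ep$. On the other hand, stationarity gives $\E s^\nu\le\sum_{i\ge0}e^{-iL}\,\Pb(\inf_{[0,L]}X<\ep)$. By regular variation, $\Sigma_\ep$ is bounded if $\beta>1$, and equals $\ep^{-o(1)}$ if $\beta=1$.
\end{proof}

\section{Minimum process}\label{sec:BR}
\subsection{Representations of the limit}
Let $(\beta,\zeta)$ be admissible. For $t_1<\dots<t_m$ and $x_1,\dots,x_m>0$, run the recursion \eqref{eq:rec} with the kernels of $V$. We write $\eta=\eta^{\beta,\zeta}$ for a process satisfying
\begin{equation}\label{eq:eta}
-\log\Pb(\eta(t_k)>x_k\mbox{ for all }k)=x_m+\sum_{k=1}^{m-1}\E(x_k-S_k)^+ .
\end{equation}
Its existence follows from Theorems~\ref{thm:BR} and~\ref{thm:all}. It is stationary and has standard exponential marginals. By \eqref{eq:SS}, i.i.d.~copies $\eta^{(i)}$ satisfy
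\[
\Big\{n\min_{i=1,\dots,n}\eta^{(i)}(n^{-\beta}t)\Big\}_{t\in\R}\stackrel d=\{\eta(t)\}_{t\in\R}.
\]
So $\eta$ is semi-min-stable. As in the proof of Lemma~\ref{lem:RV}, no other exponent is possible, so $\eta$ is min-stable only if $\beta=0$. The law of $\eta$ determines $\Lambda$, and hence $(\beta,\zeta)$.

In terms of the tangent process, Lemma~\ref{lem:rec} turns the right-hand side of \eqref{eq:eta} into
\[
\sum_{k=1}^m\int_0^{x_k}\Pb\big(Z^w_{t_j-t_k}>x_j\mbox{ for all }j>k\big)dw .
\]
If $V$ is a martingale, it also equals $\E R_1=\int_0^\infty\Pb(Z^w_{t_k-t_1}\le x_k\mbox{ for some }k)dw$. In that case, for $t\ge0$, $\eta(t)$ is the lowest position in a system of independent $Z$-particles started from a unit-rate Poisson process on $(0,\infty)$. This is the form of the limits in \cite{BR,Pen1,Wang}. In general, particles also have to be created, as in \cite{EK}.

\subsection{A Brown--Resnick-type limit theorem}
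\begin{Thm}\label{thm:BR}
Under {\rm(A)}, $\eta_n\Rightarrow\eta^{\beta,\zeta}$ in $D(\R)$ with the $J_1$ topology, where $(\beta,\zeta)$ is the pair of Theorem~\ref{thm:tangent}.
\end{Thm}
\begin{proof}
Let $\ep=1/n$, so that $\eta_n=\min_{i\le n}X^\ep_i$. The summands in \eqref{eq:push} are expectations of bounded continuous functions of the $S_k$. Hence $n\Pb(X^\ep_{t_k}\le x_k\mbox{ for some }k)$ converges to the right-hand side of \eqref{eq:eta}, and the finite-dimensional distributions converge. The limit is continuous in probability. By stationarity, it suffices to prove tightness in $D([0,T])$ for every $T$.

Fix $M,\theta>0$, and put
\[
\xi_t:=X^\ep_t\wedge M,\qquad\gamma:=\frac4\theta\sup_{t\le h,\,y\le M}d^\ep_t(y).
\]
By \eqref{eq:equi}, $\lim_{h\downarrow0}\limsup_{\ep\downarrow0}\gamma=0$. When $\gamma\le1/2$, the bound \eqref{eq:unif} and Ottaviani's inequality give
\begin{equation}\label{eq:ott}
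\Pb\Big(\sup_{t\le h}|\xi_{s+t}-\xi_s|>\theta\Bigm|\F_{a(\ep)s}\Big)\le2\,\Pb\big(|\xi_{s+h}-\xi_s|>\theta/2\bigm|\F_{a(\ep)s}\big)\le2\gamma .
\end{equation}
An increment of $\xi$ larger than $\theta/2$ crosses one of the finitely many intervals $[j\theta/4,(j+1)\theta/4]\subset(0,M)$. So the first inequality in \eqref{eq:ott} and Lemma~\ref{lem:cross} give
\begin{equation}\label{eq:one}
\Pb\Big(\sup_{t\le h}|\xi_t-\xi_0|>\theta\Big)\le C\ep h .
\end{equation}

Consider a time window of length $h$. By \eqref{eq:one}, $\xi$ has an increment larger than $2\theta$ within the window with probability at most $C\ep h$. Next, suppose that there are $r<s<t$ in the window with both $|\xi_s-\xi_r|$ and $|\xi_t-\xi_s|$ larger than $2\theta$. Then $\xi$ first moves by more than $\theta$ from its initial value, and afterwards moves by more than $\theta$ again. By \eqref{eq:one} and \eqref{eq:ott}, applied along finite subsets of the window, this has probability at most $2C\ep h\gamma$.

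An increment of $\eta_n\wedge M$ larger than $2\theta$ forces such an increment for one of the $n$ copies of $\xi$. Two consecutive ones come either from the same copy or from two different copies. Cover $[0,T]$ by the windows $[jh/2,jh/2+h]$. With Billingsley's modulus $w''$, we obtain
\[
\Pb\big(w''(\eta_n\wedge M,h/2)>2\theta\big)\le(2T/h+1)(2Ch\gamma+C^2h^2).
\]
This tends to $0$ as $n\to\infty$ and then $h\downarrow0$. The oscillations near $0$ and $T$ are controlled by \eqref{eq:one}. By \cite[Theorem 13.2 and (13.8)]{Bil}, $\eta_n\wedge M$ is tight.

It remains to show that $\sup_{[0,T]}\eta_n$ is tight. By \eqref{eq:ott} with $M=3$ and $\theta=1$, there is $h_0>0$ such that $\Pb(\sup_{t\le h_0}X^\ep_t\le2)\ge\ep/2$ for all small $\ep$. Apply this with $K\ep$ in place of $\ep$, and use $a(K\ep)\sim K^\beta a(\ep)$. For large $n$, each copy of $X^\ep$ stays at or below $2K$ throughout a given window of length $h_0K^\beta/2$ with probability at least $K/(2n)$. Hence
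\[
\limsup_{n\to\infty}\Pb\Big(\sup_{[0,T]}\eta_n>2K\Big)\le(1+2TK^{-\beta}/h_0)\,e^{-K/2},
\]
which tends to $0$ as $K\to\infty$.
\end{proof}

\subsection{Every type occurs}
\begin{Thm}\label{thm:all}
For every admissible pair $(\beta,\zeta)$ there is a monotone Markov process satisfying {\rm(A)} with $a_n=n^{-\beta}$, for which $\eta_n\Rightarrow\eta^{\beta,\zeta}$.
\end{Thm}

\begin{Lem}\label{lem:mono}
If $(\beta,\zeta)$ is admissible, then $V^y_t$ is stochastically non-decreasing in $y$.
\end{Lem}
\begin{proof}
Let $\ell^{x,M}$ be the process $\log V^{e^x}$, stopped on leaving $(-M,M)$ and then projected onto $[-M,M]$. This process is defined for any L\'evy process, whether or not (a) holds.

Suppose first that $\zeta$ is a possibly killed compound Poisson process satisfying (b). Then $\ell^{x,M}$ is a jump process with bounded rates, which vanish at $\pm M$. Let $y\in[-M,M)$. From an interior point $x\le y$, the rate of jumping above $y$ is $e^{-\beta x}\Pi((y-x,\infty))$. From an interior point $x>y$, the rate of jumping to $y$ or below is $e^{-\beta x}\Pi([-\infty,y-x])$. By (b), the first rate is non-decreasing in $x$ and the second is non-increasing. Let $\mathcal A$ be the generator, and let $\lambda$ be at least twice the maximal rate. Then $\mathrm{Id}+\mathcal A/\lambda$ is a monotone Markov kernel. So is $e^{t\mathcal A}$, which is a Poisson mixture of its powers.

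A general $\zeta$ is a weak limit of such processes $\zeta^n$ with the same killing rate. To see this, replace the two tails of $\Pi$ by
\[
\Pi((u,\infty))\wedge ne^{-(\beta\vee0)u}\quad\mbox{and}\quad\Pi([-\infty,-u))\wedge ne^{(\beta\wedge0)u}.
\]
These define a finite measure satisfying (b). By (b), it agrees with $\Pi$ outside a neighborhood of $0$ that shrinks as $n\to\infty$. The missing drift and Brownian part are limits of compound Poisson processes with exponential jumps of small mean, and these satisfy (b). Finally, (b) is preserved under sums.

Couple the processes so that their unkilled parts converge almost surely in $D$ and their killing times agree. Fix $x$. For all but countably many $t$, almost surely $V^{e^x}$ is continuous at $t$ and $t$ is not its absorption time. Take such a $t$, and take $M$ large, depending on the path; recall that $\zeta$ is bounded above. If $V^{e^x}_t>0$, the clocks converge, and the process $\ell^{x,M}_t$ built from $\zeta^n$ converges to $\log V^{e^x}_t$. If $V^{e^x}$ was absorbed before $t$, that process equals $-M$ for all large $n$. Letting $n\to\infty$ and then $M\to\infty$, the stochastic order passes to the limit. It extends to all $t$ by right-continuity.
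\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We turn $V$ into a monotone martingale on $[0,1]$. Let $\kappa:=-\log\E e^{\zeta_1}\ge0$. For $0<y<1$ put
\[
g(y):=\int(ye^u-1)^+\,\Pi(du),\qquad k(y):=\frac{y^{-\beta}(\kappa y+g(y))}{1-y},
\]
and put $g(0)=k(0):=0$. These are finite because $\E e^{\zeta_1}<\infty$. The function
\[
y^{-\beta}g(y)=\int_1^\infty y^{-\beta}\,\Pi((\log(z/y),\infty))dz
\]
is non-decreasing by (b), and $\kappa y^{1-\beta}$ is non-decreasing by (a). So $k$ is non-decreasing.

Let $Y^y$ follow $V^y$ until either $V^y$ enters $[1,\infty)$ or an independent clock with rate $k(V^y_t)$ rings. From then on, let $Y^y$ equal $1$. This is a Markov process on $[0,1]$, and $Y_t^y\to y$ in probability as $t\downarrow0$. By Lemma~\ref{lem:mono}, for $y<y'$ the paths $V^y\le V^{y'}$ can be coupled \cite{KKO}. Using the same exponential variable for both clocks gives $Y^y\le Y^{y'}$.

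To see that $Y^y$ is a martingale, work in the time scale of $\zeta$. Put $U_s:=ye^{\zeta_s}$. The clock now has rate $(\kappa U_s+g(U_s))/(1-U_s)$. If $\sigma$ is the time at which the process is sent to $1$, its value at time $s$ is
\[
U_{s\wedge\sigma}-(U_\sigma-1)^+\ind_{\{\sigma\le s\}}+(1-U_\sigma)^+\ind_{\{\sigma\le s\}} .
\]
With their signs, the three terms have compensators
\[
-\kappa\int_0^{s\wedge\sigma}U_r\,dr,\qquad-\int_0^{s\wedge\sigma}g(U_r)dr,\qquad\int_0^{s\wedge\sigma}(\kappa U_r+g(U_r))dr,
\]
which add up to zero. So the process is a bounded martingale, and it remains one after the time change.

Let $X$ correspond to $Y$ by Lemma~\ref{lem:dual}. The process $Y^{y/n}$ is sent to $1$ with probability at most $y/n$. Outside this event, $nY^{y/n}_{n^{-\beta}t}$ agrees with a copy of $V^y_t$, by \eqref{eq:SS}. Hence $\Lambda_t(x,y)=\E(x\wedge V^y_t)$ exists. By right-continuity and \eqref{eq:strict}, condition (A) holds, and Theorem~\ref{thm:BR} applies.
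\end{proof}

\begin{Rem}
For $q=0$, the transition density of the $q$-Ornstein--Uhlenbeck process depends on $x$ only through the denominator $(1-r^2)^2-r(1+r^2)xy+r^2(x^2+y^2)$, where $r=e^{-t}$; see \cite[Section 2]{Wang}. Its derivative in $x$ thus changes sign at most once as $y$ increases, from negative to positive. So this process is monotone. The limit process of \cite{Wang} does not depend on $q$, and its $3/2$ power is therefore one of the types above, with $\beta=1/3$. We make no claim about monotonicity for $q\ne0$.
\end{Rem}

\section{Domains of attraction}\label{sec:doa}
\subsection{Diffusions}
Let $\xi$ be a stationary regular diffusion on an interval, with continuous marginal distribution function $F$. Normalize its scale function $s$ so that the generator is $\frac d{dF}\frac d{ds}$. Put $X:=F(\xi)$ and $S:=s\circ F^{-1}$.

\begin{Thm}\label{thm:diff}
The process $X$ is monotone. It satisfies {\rm(A)} for some $\{a_n\}$ if and only if, for some $\beta\in\R$ and some positive function $b$,
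\begin{equation}\label{eq:ERV}
\lim_{\ep\downarrow0}\frac{S(\ep x)-S(\ep)}{b(\ep)}=\int_1^xu^{\beta-2}du\quad\mbox{for all }x>0 .
\end{equation}
In that case one may take $a_n=b(1/n)/n$. The type is then $(\beta,\zeta)$ with $\zeta_t=\sqrt2B_t-t$ for a standard Brownian motion $B$, and $H=1-\beta$ if $\beta<1$.
\end{Thm}
\begin{proof}
We first check that the dual $Y$ is the diffusion in natural scale with generator $\frac d{dS}\frac d{dy}$, absorbed at $0$ and $1$. This is classical \cite{CR}. We use the standard formula for Green functions \cite[Chapter II]{BS}.

Let $\psi$ and $\varphi$ be the positive increasing and decreasing solutions of $\frac d{dx}\frac d{dS}u=\lambda u$ whose $S$-derivatives vanish at $0$ and at $1$, respectively. Let $\omega$ be their Wronskian. The resolvent density of $X$ is $\psi(x\wedge y)\varphi(x\vee y)/\omega$. The functions $\widehat\psi(y):=\lambda\int_0^y\psi$ and $\widehat\varphi(y):=\lambda\int_y^1\varphi$ solve $\frac d{dS}\frac d{dy}u=\lambda u$, vanish at $0$ and at $1$, respectively, and have Wronskian $\lambda\omega$. Therefore
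\[
\lambda\int_0^\infty e^{-\lambda t}\big(x\wedge y-C_t(x,y)\big)dt=\frac{\widehat\psi(x\wedge y)\widehat\varphi(x\vee y)}{\lambda\omega},
\]
and the right-hand side is the Green function of $Y$. Let $\ell^x_t$ be the local time of $Y^y$ with respect to $dS$. The last display says that $x\wedge y-C_t(x,y)=\E\ell^x_t$. By Tanaka's formula, $\E\ell^x_t=x\wedge y-\E(x\wedge Y^y_t)$. This proves \eqref{eq:dual}, and hence monotonicity.

The rescaled dual $Y^\ep$ has speed measure $m_\ep(dx):=\ep\,dS(\ep x)/a(\ep)$. For $f\in C_c(0,\infty)$, the occupation formula gives
\[
\int_0^1\E f(Y^{\ep,y}_t)dt=\int f(x)\big(x\wedge y-\Lambda^\ep_1(x,y)\big)m_\ep(dx).
\]

Assume (A). The left-hand side converges to $\int_0^1\E f(V^y_t)dt$. The factor in brackets converges locally uniformly to a continuous function, which is positive at $x=y$ by \eqref{eq:strict}. So $m_\ep$ converges vaguely near every $y>0$. The limit $m$ is non-zero, because $V^y$ spends positive time near $y$. Regular variation of $a$ gives $m(cA)=c^{\beta-1}m(A)$. Thus $m$ is a positive multiple of $x^{\beta-2}dx$, which is \eqref{eq:ERV}.

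Conversely, assume \eqref{eq:ERV} and take $a_n=b(1/n)/n$. Then $m_{1/n}\to x^{\beta-2}dx$ vaguely. Realize all the processes $Y^{1/n,y}$ as time changes of one Brownian motion started from $y$ and stopped on hitting $0$. For large $n$ it does not reach $n$. Before it hits $0$, its local times are continuous with compact support in $(0,\infty)$. So the clocks converge to the strictly increasing clock with speed measure $x^{\beta-2}dx$, and their inverses converge too. Hence $Y^{1/n,y}_t$ converges to the diffusion with generator $y^{2-\beta}\frac{d^2}{dy^2}$ absorbed at $0$. This is the Lamperti process of $\sqrt2B_t-t$, and (A) follows.

For this $\zeta$ and an exponential time $\mathbf e$ with rate $q$, the variables $\overline\zeta_{\mathbf e}$ and $-\underline\zeta_{\mathbf e}$ are exponential, with rates $1+o(1)$ and $q(1+o(1))$ as $q\downarrow0$. In the proof of Lemma~\ref{lem:H} we thus get $I_q=q^{-1}\E e^{\beta\overline\zeta_{\mathbf e}}\E e^{\underline\zeta_{\mathbf e}}\to1/(1-\beta)$.
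\end{proof}

Here the tangent process has generator $\frac d{dx}x^{2-\beta}\frac d{dx}$. For $\beta=0$, $-\log\eta$ is the Brown--Resnick process. For $\beta\ne0$, $\sqrt2|\beta|^{-1}Z^{\beta/2}$ is a Bessel process of dimension $2/\beta$. So the limits of Brown and Resnick \cite{BR} and of Penrose \cite{Pen1}, extended to all non-zero real dimensions, are the only ones that diffusions can produce.

\subsection{L\'evy-driven Ornstein--Uhlenbeck processes}
Let $\xi$ be a stationary solution of $d\xi_t=-\xi_tdt+dJ_t$, where the L\'evy process $J$ has positive jumps. Its marginal $F$ is self-decomposable, hence continuous and unimodal, and it has unbounded support on the right. Write $\overline F:=1-F$.

\begin{Thm}\label{thm:OU}
Suppose that $F$ is in the Gumbel domain of attraction, that is, $\overline F(u+xb(u))/\overline F(u)\to e^{-x}$ as $u\to\infty$ for some positive function $b$. Then $X:=\overline F(\xi)$ satisfies {\rm(A)} with $\beta=0$ and $\zeta_t=-t$. For every $L=L_u$ with $Lu/b(u)\to\infty$, and in particular for fixed $L$,
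\[
\Pb\Big(\sup_{t\in[0,L]}\xi_t>u\Big)\sim1-\exp\Big(-L\,\frac{u\overline F(u)}{b(u)}\Big)\quad\mbox{as }u\to\infty .
\]
\end{Thm}
\begin{proof}
Write $\xi_t=e^{-t}\xi_0+G_t$, where $G_t$ is independent of $\xi_0$ and $G_t=O_\Pb(\sqrt t)$ as $t\downarrow0$. The process $X$ is monotone and ergodic. Let $U(v):=\overline F^{-1}(1/v)$. We use the following standard facts \cite[Section 1.2 and Appendix B]{HF}: $b(u)/u\to0$; the functions $U$ and $b\circ U$ are slowly varying; and $U(vx)-U(v)\le Cb(U(v))\sqrt x$ for $x\ge1$ and large $v$.

We first show that $ub(u)\to\infty$. Choose $c>0$ such that $J$ has jumps larger than $4c$, and put $t:=c/u$. One such jump makes $G_t>2c$ with probability at least $c'/u$, for some $c'>0$ and all large $u$. If $\xi_0>u$, then $e^{-t}\xi_0>u-c$. Hence $\overline F(u+c)\ge c'\overline F(u)/u$. With $v=1/\overline F(u)$, this gives
\[
c\le U(vu/c')-U(v)\le Cb(u)\sqrt{u/c'},
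\]
and the claim follows.

Put $u_n:=U(n)$, $b_n:=b(u_n)$ and $a_n:=b_n/u_n$. Then $\sqrt{a_n}/b_n\to0$. Conditionally on $X_0\le x/n$, it follows that
\[
\frac{\xi_{a_nt}-u_n}{b_n}=\frac{\xi_0-u_n}{b_n}-t+o_\Pb(1).
\]
Thus $nX_{a_nt}-e^tnX_0\to0$ in probability, and $\Lambda_t(x,y)=x\wedge e^{-t}y$. So $\beta=0$, $\zeta_t=-t$ and $H=1$. Since $a(\overline F(u))\sim b(u)/u$, Theorem~\ref{thm:pickands} gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alb} Albin, J.~M.~P. (1990). On extremal theory for stationary processes. {\em Ann. Probab.} 18, 92--128.
\bibitem{AS} Asmussen, S. and Sigman, K. (1996). Monotone stochastic recursions and their duals. {\em Probab. Engrg. Inform. Sci.} 10, 1--20.
\bibitem{Ber} Berman, S.~M. (1964). Limiting distribution of the maximum of a diffusion process. {\em Ann. Math. Statist.} 35, 319--329.
\bibitem{Bil} Billingsley, P. (1999). {\em Convergence of probability measures}, 2nd ed. Wiley.
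\bibitem{BGT} Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). {\em Regular variation}. Cambridge University Press.
\bibitem{BS} Borodin, A.~N. and Salminen, P. (2002). {\em Handbook of Brownian motion: facts and formulae}, 2nd ed. Birkh\"auser.
\bibitem{BR} Brown, B.~M. and Resnick, S.~I. (1977). Extreme values of independent stochastic processes. {\em J. Appl. Probab.} 14, 732--739.
\bibitem{CR} Cox, J.~T. and R\"osler, U. (1984). A duality relation for entrance and exit laws for Markov processes. {\em Stochastic Process. Appl.} 16, 141--156.
\bibitem{DaEH} Das, B., Engelke, S. and Hashorva, E. (2015). Extremal behavior of squared Bessel processes attracted by the Brown--Resnick process. {\em Stochastic Process. Appl.} 125, 780--796.
\bibitem{Dav} Davis, R.~A. (1982). Maximum and minimum of one-dimensional diffusions. {\em Stochastic Process. Appl.} 13, 1--9.
\bibitem{HF} de Haan, L. and Ferreira, A. (2006). {\em Extreme value theory: an introduction}. Springer.
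\bibitem{DEH} D\c{e}bicki, K., Engelke, S. and Hashorva, E. (2017). Generalized Pickands constants and stationary max-stable processes. {\em Extremes} 20, 493--517.
\bibitem{EI} Engelke, S. and Ivanovs, J. (2016). A L\'evy process on the real line seen from its supremum and max-stable processes. arXiv:1405.3443.
\bibitem{EK} Engelke, S. and Kabluchko, Z. (2015). Max-stable processes and stationary systems of L\'evy particles. {\em Stochastic Process. Appl.} 125, 4272--4299.
\bibitem{EtK} Ethier, S.~N. and Kurtz, T.~G. (1986). {\em Markov processes: characterization and convergence}. Wiley.
\bibitem{Fas1} Fasen, V. (2006). Extremes of subexponential L\'evy driven moving average processes. {\em Stochastic Process. Appl.} 116, 1066--1087.
\bibitem{Fas2} Fasen, V. (2009). Extremes of L\'evy driven mixed MA processes with convolution equivalent distributions. {\em Extremes} 12, 265--296.
\bibitem{Kab} Kabluchko, Z. (2011). Extremes of independent Gaussian processes. {\em Extremes} 14, 285--310.
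\bibitem{KSH} Kabluchko, Z., Schlather, M. and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. {\em Ann. Probab.} 37, 2042--2065.
\bibitem{KKO} Kamae, T., Krengel, U. and O'Brien, G.~L. (1977). Stochastic inequalities on partially ordered spaces. {\em Ann. Probab.} 5, 899--912.
\bibitem{Kho} Khoshnevisan, D. (1997). Escape rates for L\'evy processes. {\em Studia Sci. Math. Hungar.} 33, 177--183.
\bibitem{Kin} Kinney, J.~R. (1953). Continuity properties of sample functions of Markov processes. {\em Trans. Amer. Math. Soc.} 74, 280--302.
\bibitem{Kyp} Kyprianou, A.~E. (2014). {\em Fluctuations of L\'evy processes with applications}, 2nd ed. Springer.
\bibitem{Lam} Lamperti, J. (1972). Semi-stable Markov processes. I. {\em Z. Wahrsch. Verw. Gebiete} 22, 205--225.
\bibitem{Low} Lowther, G. (2009). Limits of one-dimensional diffusions. {\em Ann. Probab.} 37, 78--106.
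\bibitem{Pen1} Penrose, M.~D. (1991). Minima of independent Bessel processes and of distances between Brownian particles. {\em J. London Math. Soc. (2)} 43, 355--366.
\bibitem{Pen2} Penrose, M.~D. (1992). Semi-min-stable processes. {\em Ann. Probab.} 20, 1450--1463.
\bibitem{Per} Perfekt, R. (1994). Extremal behaviour of stationary Markov chains with applications. {\em Ann. Appl. Probab.} 4, 529--548.
\bibitem{Pic} Pickands, J. (1969). Asymptotic properties of the maximum in a stationary Gaussian process. {\em Trans. Amer. Math. Soc.} 145, 75--86.
\bibitem{Sat} Sato, K. (1999). {\em L\'evy processes and infinitely divisible distributions}. Cambridge University Press.
\bibitem{Sch} Scheffel, I. (2026). Maxima of stationary systems of randomly time-changed L\'evy particles. arXiv:2604.11434.
\bibitem{SS1} Siburg, K.~F. and Strothmann, C. (2020). A Markov product for tail dependence functions. arXiv:2003.09636.
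\bibitem{SS2} Siburg, K.~F. and Strothmann, C. (2020). Stochastic monotonicity and the Markov product for copulas. arXiv:2012.08324.
\bibitem{Sie} Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. {\em Ann. Probab.} 4, 914--924.
\bibitem{Sou} Soulier, P. (2020). The tail process and tail measure of continuous time regularly varying stochastic processes. arXiv:2004.00325.
\bibitem{Sto} Stoev, S.~A. (2008). On the ergodicity and mixing of max-stable processes. {\em Stochastic Process. Appl.} 118, 1679--1705.
\bibitem{Wang} Wang, Y. (2016). Extremes of $q$-Ornstein--Uhlenbeck processes. arXiv:1609.00338.
\end{thebibliography}
\end{document}
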